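\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathbf m}
\newcommand{\can}{\mathbf L}
\newcommand{\A}{\mathrm A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\bS}{\mathbb S}
\newcommand{\Iuf}{I_{\mathrm{uf}}}
\newcommand{\Ifr}{I_{\mathrm f}}
\newcommand{\dCan}{\mathrm B^{\mathrm{up}}}
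\newcommand{\dd}{\mathsf d}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codeg}{codeg}

\title[Leclerc's conjecture and powers of basis elements]
{Leclerc's Conjecture and Powers of Basis Elements\\ in Quantum Cluster Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F60, 17B37}

\begin{document}

\begin{abstract}
Leclerc conjectured that the product of a real dual canonical basis element with any
other basis element has a unique highest term and a unique lowest term. Qin proposed
the analog for common triangular bases and proved it for cluster monomials. We show that
a basis element of a quantum cluster algebra has this property if and only if all its
powers belong to the basis. The same holds for the whole dual canonical basis in every
symmetrizable Kac--Moody type. When the $g$-vector fan is dense, we show that every real
basis element of the quantum cluster algebra is a cluster monomial.
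\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

\textbf{Leclerc's conjecture.}
Let $\dCan$ be the dual canonical basis of $\mathrm U_q^-(\mathfrak g)$, where
$\mathfrak g$ is a symmetrizable Kac--Moody algebra. One calls $b\in\dCan$ \emph{real}
when $b^2\in q^\Z\dCan$.

\begin{Conj}[{\cite[Conjecture 1]{Lec}}]\label{conj:leclerc}
Let $b_1\in\dCan$ be real. For each $b_2\in\dCan$, either $b_1b_2\in q^\Z\dCan$ or
\begin{equation}\label{eq:leclerc}
b_1b_2=q^hb'+q^sb''+\sum_{c\ne b',b''}\gamma_c\,c,\qquad
\gamma_c\in q^{h+1}\Z[q]\cap q^{s-1}\Z[q^{-1}],
\end{equation}
for some $b'\ne b''$ in $\dCan$ and some integers $h<s$.
\end{Conj}

For symmetric $\mathfrak g$ this is a theorem of Kang, Kashiwara, Kim and Oh
\cite{KKKO}, who use $R$-matrices for quiver Hecke algebras. In non-symmetric types the
structure constants of $\dCan$ can have negative coefficients, so $\dCan$ need not be
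the basis of simple objects of a monoidal category.

\textbf{Common triangular bases.}
Qin \cite{Q17} introduced the common triangular basis $\can$ of an injective-reachable
quantum cluster algebra. For a quantum unipotent cell it is the rescaled dual canonical
basis \cite{QDCB}. Fei and Liu \cite{FL} recently proved that it exists for the upper
quantum cluster algebra of every injective-reachable seed.

We say that $R\in\can$ has \emph{Leclerc's property} if, for each $V\in\can$, either
$RV\in v^\Z\can$ or
\begin{equation}\label{eq:property}
RV=v^sS+\sum_jb_jL^{(j)}+v^hH,\qquad b_j\in v^{h+1}\Z[v]\cap v^{s-1}\Z[v^{-1}],
\end{equation}
where $h<s$ and $S$, $L^{(j)}$, $H$ are distinct elements of $\can$. Qin conjectured that
this property holds whenever $R$ is real, that is, $R^2\in\can$
\cite[Conjecture 5.3]{Q}. He proved it for localized cluster monomials
\cite[Theorem 5.2]{Q}. This gives Conjecture~\ref{conj:leclerc} when $b_1$ is a cluster
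monomial of a quantum unipotent subgroup containing $b_2$ \cite[Theorem 5.6]{Q}.

His proof works in a seed where $R$ is a monomial. The multiplicative reachability
conjecture \cite[Conjecture 5.8]{Q} predicts that each real element has such a seed.
It is open in general; Sakamoto \cite{Sak} treats monoidal categorifications of acyclic
cluster algebras. To our knowledge, Qin's theorem is the best result on Leclerc's
property that does not require a categorification.

\subsection{Main results}

We call a basis element \emph{strongly real} if all its powers are basis elements (up
to $q^\Z$ in the case of $\dCan$). Our first result determines which basis elements of
the quantum cluster algebra $\cA_q$ have Leclerc's property. It applies to every
injective-reachable skew-symmetrizable seed.

\begin{Thm}[Theorem~\ref{thm:main}]\label{thm:intro-main}
An element $R\in\can\cap\Q(v)\cA_q$ has Leclerc's property if and only if it is strongly
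real. It suffices that $R^n\in\can$ for infinitely many $n$.
\end{Thm}

Cluster monomials are strongly real, so this contains \cite[Theorem 5.2]{Q}. The
condition $R\in\Q(v)\cA_q$ is automatic when $\can$ is a basis of $\cA_q$, rather than of a
strictly larger upper cluster algebra. We also compute $s$ and $h$ from the Laurent
expansion of $V$ in an arbitrary seed.

Our second result concerns all of $\dCan$.

\begin{Thm}[Theorem~\ref{thm:dcb}]
Let $\mathfrak g$ be any symmetrizable Kac--Moody algebra. The conclusion of
Conjecture~$\ref{conj:leclerc}$ holds for $b_1\in\dCan$ if and only if $b_1$ is strongly
real.
\end{Thm}

Thus Leclerc's conjecture, and Qin's analog for $\cA_q$, are equivalent to the statement
that real elements are strongly real. We do not prove that statement in general. Our third
result establishes it, together with reachability, under a density assumption.

\begin{Thm}[Theorem~\ref{thm:dense}]
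If the $g$-vector fan is dense, then every real element of $\can\cap\Q(v)\cA_q$ is a
localized cluster monomial, and hence has Leclerc's property.
\end{Thm}

The proofs use a positive definite form over $\Q((v^{-1}))$ for which $\can$ is almost
orthonormal and multiplication by $R$ is a normal operator. Normality makes the norm of
$VR^n$ log-convex in $n$. This lets us control the product $VR$ by the behavior of $VR^n$
for large $n$.

Several ingredients come from earlier work. The limits of products of cluster monomials
in Section~\ref{sec:construction} are those by which Fei and Liu \cite{FL} define their
crystal lattice. The form is a non-archimedean version of the Schur index pairing of
C\'ordova, Gaiotto and Shao \cite{CGS}, and the idea that it makes multiplication normal
is from Gaiotto and Teschner \cite{GT}. A similar form on bosonic extensions appears in
\cite{KKOP2}. Lemma~\ref{lem:ore} is modeled on localization at a real simple module
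\cite{KKOP1}. For cluster monomials, formulas like ours for $s$ and $h$ appear in
Cao's work \cite{Cao}. To fix one sign, we use the valuative independence of classical
theta functions \cite{CMMM}.

\subsection{Contents}

Section~\ref{sec:basics} collects the facts from cluster theory that we need.

Section~\ref{sec:form} constructs the bilinear form and computes the adjoints of
multiplication operators.

Section~\ref{sec:real} studies multiplication by a strongly real element.

Section~\ref{sec:main} proves the three theorems and states what remains open.

\section{Basics of cluster algebras}\label{sec:basics}

We use the conventions of \cite{BZ,Q}, but write the twisted product by juxtaposition.
Put $\kk=\Z[v^{\pm1}]$, $\mm=v^{-1}\Z[v^{-1}]$ and $[a]_+=\max(a,0)$.

\subsection{Seeds and mutations}

Let $t$ be a quantum seed with vertex set $I=\Iuf\sqcup\Ifr$. Let $f_i$ and $e_k$ be the
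unit vectors of $M=\Z^I$ and $\Z^{\Iuf}$. The exchange matrix $(b_{ik})$ defines an
injective map $p^*\colon\Z^{\Iuf}\to M$. The seed carries an integral skew form $\lambda$
on $M$ such that
\begin{equation}\label{eq:compatible}
\lambda(m,p^*n)=-(m|n),\qquad (m|n):=\sum_{k\in\Iuf}d_km_kn_k,
\end{equation}
for some positive integers $d_k$. The quantum torus $\LP(t)$ has the $\kk$-basis
$\{X^m\}_{m\in M}$, with $X^mX^{m'}=v^{\lambda(m,m')}X^{m+m'}$. The bar involution fixes
each $X^m$, inverts $v$ and reverses products. We write $X_i=X^{f_i}$ and $Y^n=X^{p^*n}$.
For a formal sum $x=\sum x_mX^m$, the elements of $\supp x=\{m\mid x_m\ne0\}$ are called
its exponents.

The localized cluster monomials of $t$ are the $X^a$ with
$a\in M^+:=\N^{\Iuf}\oplus\Z^{\Ifr}$. Mutation at $k\in\Iuf$ replaces $X_k$ by
\begin{equation}\label{eq:mutation}
X_k'=X^{m_0}+X^{m_1},\qquad m_0=-f_k+\sum_i[-b_{ik}]_+f_i,\qquad m_1=m_0+p^*e_k.
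\end{equation}
We place the tori of all seeds in their common skew field of fractions. Their
intersection is the upper quantum cluster algebra $\cU_q$. The localized cluster
monomials of all seeds generate its subalgebra $\cA_q$.

We write $m'\preceq m$ if $m'\in m+p^*\N^{\Iuf}$. A formal sum is \emph{pointed} of
\emph{degree} $g$ if it equals $X^g+\sum_{m\prec g}x_mX^m$. Its \emph{codegree} is its
$\prec$-least exponent, if there is one.

Throughout, the seeds are injective-reachable \cite[Definition 3.18]{Q}. So each seed $t$
has a shift $t[1]$ which, after relabeling, has the same unfrozen exchange matrix as $t$,
and whose $k$-th variable has degree in $-f_k+\Z^{\Ifr}$ with respect to $t$, for
$k\in\Iuf$. Up to relabeling, every seed is a shift.

\subsection{Common triangular bases}

Fix a subalgebra $\A\subset\cU_q$ with a common triangular basis $\can$. By \cite{FL} one
can always take $\A=\cU_q$. We use the following properties.

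\begin{enumerate}
\item[(B1)] In each seed, $\can=\{\can_g\}_{g\in M}$, where $\can_g$ is bar-invariant and
pointed of degree $g$. Under mutation at $k$ the degree changes by
\[
g'_k=-g_k,\qquad g'_i=g_i+[b_{ik}]_+[g_k]_+-[-b_{ik}]_+[-g_k]_+\quad(i\ne k).
\]
All localized cluster monomials belong to $\can$. In particular $\cA_q\subset\A$.
\item[(B2)] We have
$v^{-\lambda(f_i,g)}X_i\can_g\in\can_{g+f_i}+\sum_{g'\prec g+f_i}\mm\can_{g'}$.
For frozen $i$ there are no lower terms.
\item[(B3)] The opposite seed $t^{\mathrm{op}}$, with data $-p^*$ and $-\lambda$, is
injective-reachable. The $\kk$-linear anti-isomorphism
$\iota\colon\LP(t)\to\LP(t^{\mathrm{op}})$, $X^m\mapsto X^m$, preserves cluster variables
and sends $\can$ to a common triangular basis. The degree of $\iota\can_g$ is the
codegree of $\can_g$.
\item[(B4)] The degree and the codegree of $\can_g$ in any given seed extend to
continuous, positively homogeneous, piecewise linear functions of $g\in M\otimes\R$.
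\end{enumerate}
For (B1) and (B2) see \cite[Definitions 4.1, 4.6 and Lemma 4.3]{Q}. For (B3) see
\cite[Lemma 3.19 and Proposition 4.9]{Q}. Property (B4) follows from (B1), because the
codegree in $t[1]$ is a linear function of the degree in $t$ \cite[Proposition 3.12]{Q}.

\subsection{The twist automorphism}

For $b\in M^+$, let $J^b=\can_{-b}$. This is a localized cluster monomial of $t[1]$.
Extending linearly in the exponents, we obtain a labeling $\{J^b\}_{b\in M}$ of all the
bar-invariant Laurent monomials of $t[1]$. Comparison of leading terms gives
$J^bJ^{b'}=v^{\lambda(b,b')}J^{b+b'}$. Hence $X^b\mapsto J^b$ is an isomorphism
$\LP(t)\to\LP(t[1])$ commuting with the bar involutions. It extends to an automorphism
$\rho$ of the skew field. This is a twist automorphism in the sense of \cite{QDCB}. We
check the property we need for our normalization.

\begin{Lem}\label{lem:twist}
The automorphism $\rho$ does not depend on $t$, and $\rho(\cA_q)=\cA_q$.
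\end{Lem}

\begin{proof}
The linear map sending the exponent of $J^b$ in $t[1]$ to $-b$ reverses the dominance
orders \cite[Proposition 3.12(1)]{Q}. So $J^{p^*e_k}$ is one of the $Y$-variables of
$t[1]$. It is the $k$-th one, because it commutes with $J^{f_i}$ for $i\ne k$. By
\eqref{eq:mutation}, $\rho(X_k')=J^{m_0}+J^{m_1}$ is therefore the new variable of
$\mu_k(t[1])$, up to a frozen factor. Thus it lies in $\can$.

Its degree in $t$ is $-m_1=f_k-\sum_i[b_{ik}]_+f_i$. By (B1), its degree in $\mu_kt$ is
$-f_k$. Likewise, for $i\ne k$, the degree of $\rho(X_i)$ in $\mu_kt$ is $-f_i$. So $t$
and $\mu_kt$ define the same automorphism. Consequently $\rho$ maps the localized cluster
monomials of each seed onto those of its shift.
\end{proof}

Let $\dagger$ be the automorphism $X^m\mapsto X^{-m}$ of $\LP(t)$. For $x\in\A$, define
two elements of $\LP(t)$ by
\[
x^\vee=\rho^{-1}(x),\qquad x_-=(x^\vee)^\dagger.
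\]
Thus $x_-$ is obtained by expanding $x$ in $t[1]$ and replacing $J^b$ by $X^{-b}$. Both
operations are algebra homomorphisms commuting with the bar involution.

\section{A bilinear form}\label{sec:form}

Let $\K=\Q((v^{-1}))$, ordered so that the positive elements are those with positive
leading coefficient. For $c\in\K^\times$, let $|c|$ be the highest power of $v$ occurring
in $c$, and let $|0|=0$. Limits refer to this ultrametric absolute value. We often use
the following fact:
\begin{equation}\label{eq:bar}
\text{a nonzero bar-invariant $c\in\kk$ has $|c|\ge1$, with equality only if $c\in\Z$.}
\end{equation}
Put $\A_\K=\K\otimes_\kk\A$, and let $\cA_\K\subset\A_\K$ be the $\K$-span of $\cA_q$.
For $x=\sum c_g\can_g\in\A_\K$, put $|x|=\max|c_g|$. This norm does not depend on the
seed. For scalars and vectors alike, $x\equiv y$ means $|x-y|<1$.

\subsection{Construction}\label{sec:construction}

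Fix a seed $t$. We compute in the algebra of formal sums over $\K$ supported in finite
unions of cones $\{m\mid m\preceq g\}$. Put $\delta=\sum_{k\in\Iuf}f_k$ and
\[
E_{a,b}=v^{\lambda(a,b)}X^aJ^b\in\cA_q\qquad(a,b\in M^+).
\]
Apply (B2) repeatedly, starting from $J^b\in\can$. Since $\lambda(f_i,p^*n)\le0$ for
$n\ge0$, we obtain
\begin{equation}\label{eq:standard}
E_{a,b}\in\can_{a-b}+\sum_{g\prec a-b}\mm\can_g.
\end{equation}

\begin{Lem}\label{lem:S}
As $r\to\infty$, the elements $E_{r\delta,r\delta}$ converge coefficientwise to a pointed
series of degree $0$. Its inverse $\bS=\sum_n\bS_nY^n$ satisfies $x\bS=\bS x_-$ for all
$x\in\A_\K$.
\end{Lem}

\begin{proof}
Write $P_b=E_{b,b}=X^bJ^b$. Then
\[
P_{b+b'}=X^bP_{b'}J^b=(X^bP_{b'}X^{-b})P_b,\qquad X^bY^nX^{-b}=v^{-2(b|n)}Y^n.
\]
For fixed $b'$, it follows that $X^{r\delta}P_{b'}X^{-r\delta}\to1$. Take $b'=\delta$.
By induction on $n$, the coefficient of $Y^n$ in $P_{(r+1)\delta}-P_{r\delta}$ tends to
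zero, so the limit $P$ exists. For any $b\in M^+$, the same formulas show that
$P_{r\delta+b}$ tends both to $P$ and to $X^bPJ^b$. Hence $J^b\bS=\bS X^{-b}$. For general
$x$, apply this to $xJ^{r\delta}$, which is a combination of the $J^b$ with $b\in M^+$
when $r$ is large.
\end{proof}

Let $\cH$ be the space of formal sums $\xi=\sum\xi_mX^m$ over $\K$ whose coefficients tend
to zero. It is complete for the norm $|\xi|=\max|\xi_m|$. We write $\chi_m$ for the
monomial $X^m$ regarded as a vector of $\cH$. The form
$\langle\xi,\zeta\rangle=\sum\xi_m\zeta_m$ is positive definite, and
\begin{equation}\label{eq:norm}
|\langle\xi,\zeta\rangle|\le|\xi|\,|\zeta|,\qquad |\langle\xi,\xi\rangle|=|\xi|^2.
\end{equation}
In particular, $|\xi+\zeta|=\max(|\xi|,|\zeta|)$ when $\xi\perp\zeta$.

\begin{Prop}\label{prop:Psi}
The map $\Psi(x)=x\bS$ is an isometric embedding $\A_\K\to\cH$, and $\Psi(\can_g)$ is
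pointed of degree $g$ with $\Psi(\can_g)\equiv\chi_g$. Moreover
$\Psi(E_{a+r\delta,b+r\delta})\to\chi_{a-b}$ for all $a,b\in M$. In particular,
$\Psi(\cA_\K)$ is dense in $\cH$.
\end{Prop}

\begin{proof}
We have $X^m\bS^{-1}=\lim_rE_{m+r\delta,r\delta}$. A series supported in
$\{m'\mid m'\preceq m\}$ has a unique formal expansion in the $\can_g$ with $g\preceq m$.
Each coefficient of this expansion depends linearly on finitely many Laurent
coefficients. So we may pass to the limit in \eqref{eq:standard}:
\[
X^m\bS^{-1}=\can_m+\sum_{g\prec m}c_{m,g}\can_g,\qquad |c_{m,g}|<1.
\]
Intervals for $\prec$ are finite, so this unitriangular system can be inverted:
\[
\can_g\bS=X^g+\sum_{m\prec g}c'_{g,m}X^m,\qquad |c'_{g,m}|<1.
\]
Hence the largest absolute value of a coefficient of $x\bS$ is $|x|$. In particular
$|\bS_n|\le1$.

By Lemma~\ref{lem:S} and \eqref{eq:compatible},
\[
E_{a,b}\bS=v^{\lambda(a,b)}X^a\bS X^{-b}=\sum_n v^{-(a+b|n)}\bS_nX^{a-b+p^*n}.
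\]
This gives the stated limits. It also shows that $E_{a,b}\bS\in\cH$ when all unfrozen
entries of $a+b$ are positive. By \eqref{eq:standard}, each $x\in\A_\K$ is within
distance $v^{-1}|x|$ of the span of these $E_{a,b}$. By iteration, this span is dense in
$\A_\K$. Thus $x\bS$ is a uniform limit of elements of $\cH$, and lies in $\cH$.
\end{proof}

\begin{Def}
For $x,y\in\A_\K$, put $\langle x,y\rangle=\langle x,y\rangle_t=\langle\Psi(x),\Psi(y)\rangle$.
We use $\Psi$ to regard $\cH$ as the completion of $\A_\K$.
\end{Def}

If $x=\sum c_g\can_g$ and $|x|\le1$, then Proposition~\ref{prop:Psi} gives
\begin{equation}\label{eq:squares}
\langle x,x\rangle\equiv\sum_g(\text{constant term of }c_g)^2.
\end{equation}

\begin{Eg}[rank one]
Let $\Iuf=\{k\}$ and $d_k=1$. Then $X_kJ^{f_k}=1+v^{-1}Y$ and
$\bS=\prod_{i\ge0}(1+v^{-2i-1}Y)^{-1}$. We have $|\bS_n|=v^{-n}$, so
$X_k^{-1}\bS\notin\cH$. Thus one cannot simply compute adjoints one Laurent monomial at a
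time.
\end{Eg}

\subsection{Adjoints of multiplication operators}

Let $G$ be a bilinear form on $\A_\K$. Call $x\in\cA_\K$ \emph{admissible} for $G$ if
\[
G(xy,z)=G(y,z\rho(x))\qquad\text{for all }y,z\in\A_\K.
\]
The admissible elements form a subalgebra.

\begin{Lem}\label{lem:onestep}
The elements $X^a$, $a\in M^+$, and $X_k'$, $k\in\Iuf$, are admissible for
$\langle\ ,\ \rangle_t$.
\end{Lem}

\begin{proof}
Put $\xi=\Psi(y)$ and $\zeta=\Psi(z)$. By Lemma~\ref{lem:S}, $\Psi(xy)=x\xi$ and
$\Psi(z\rho(x))=\zeta x^\dagger$. Both lie in $\cH$, and we must show
$\langle x\xi,\zeta\rangle=\langle\xi,\zeta x^\dagger\rangle$. For $x=X^a$, both sides
equal $\sum_mv^{\lambda(a,m)}\xi_m\zeta_{m+a}$.

Let $x=X_k'$, $u=p^*e_k$ and $v_k=v^{d_k}$. We compare the two sums one line at a time.
Fix $m\in M$, and put $\alpha_i=\xi_{m+iu}$ and $\beta_i=\zeta_{m+m_0+iu}$. These vanish
for $i\ll0$. Up to the common factor $v^{\lambda(m_0,m)}$, the coefficients
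$(x\xi)_{m+m_0+iu}$ and $(\zeta x^\dagger)_{m+iu}$ are respectively
\[
A_i=v_k^i\big(\alpha_i+v_k^{m_k-1}\alpha_{i-1}\big),\qquad
B_i=v_k^i\big(\beta_i+v_k^{m_k}\beta_{i+1}\big),
\]
where $m_k$ is the $k$-th coordinate of $m$. The sequences $\alpha_i$, $\beta_i$, $A_i$,
$B_i$ all tend to zero, and
\[
\sum_{i\le r}A_i\beta_i-\sum_{i<r}\alpha_iB_i=v_k^r\alpha_r\beta_r.
\]
If $m_k\le0$, the recursion $v_k^i\alpha_i=A_i-v_k^{m_k}(v_k^{i-1}\alpha_{i-1})$ shows
that $v_k^i\alpha_i$ is bounded. If $m_k\ge1$, the recursion
$v_k^{i+1}\beta_{i+1}=v_k^{1-m_k}(B_i-v_k^i\beta_i)$ shows that $v_k^i\beta_i$ is
bounded. In both cases $v_k^r\alpha_r\beta_r\to0$. Now sum over $m\in M/\Z u$.
\end{proof}

If $\kappa\in\ker\lambda$, then $\kappa\in\Z^{\Ifr}$ by \eqref{eq:compatible}. So
$X^\kappa$ is a central element of $\A$.

\begin{Lem}\label{lem:unique}
Let $G$ be a symmetric bilinear form on $\A_\K$ with $|G(y,z)|\le|y|\,|z|$. Assume that
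all $X^a$, $a\in M^+$, are admissible for $G$. Then every element admissible for
$\langle\ ,\ \rangle_t$ is admissible for $G$.
\end{Lem}

\begin{proof}
Extend $G$ to $\cH$ by continuity, and put $\gamma(m,m')=G(\chi_m,\chi_{m'})$. We have
\[
X^aE_{a',b}=v^{\lambda(a,a'-b)}E_{a'+a,b},\qquad
E_{a',b}J^a=v^{\lambda(a,a'-b)}E_{a',b+a}.
\]
Apply the admissibility of $X^a$ to $y=E_{m+r\delta,r\delta}$ and
$z=E_{m'+a+r\delta,r\delta}$, and let $r\to\infty$. This gives
\[
\gamma(m+a,m'+a)=v^{\lambda(a,m'-m)}\gamma(m,m').
\]
Since $\gamma$ is symmetric, $\gamma(m,m')$ vanishes unless $m-m'\in\ker\lambda$. It then
depends only on $m-m'$. Therefore
$G(y,z)=\sum_{\kappa\in\ker\lambda}\gamma(\kappa,0)\langle y,X^\kappa z\rangle_t$, and the
claim follows.
\end{proof}

\begin{Prop}\label{prop:adjoint}
Every $x\in\cA_\K$ is admissible for $\langle\ ,\ \rangle$. For such $x$, the operator
$T_x(y)=x^\vee yx$ on $\A_\K$ is symmetric, and for all $y,z\in\A_\K$ we have
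\begin{gather}
\langle yx,zx\rangle=\langle T_xy,z\rangle=\langle x^\vee y,x^\vee z\rangle,
\label{eq:normal}\\
|yx|=|x^\vee y|,\qquad
\langle yx,yx\rangle^2\le\langle y,y\rangle\langle yx^2,yx^2\rangle.\label{eq:convex}
\end{gather}
\end{Prop}

\begin{proof}
Let $t'$ be adjacent to $t$. By Lemma~\ref{lem:onestep}, the localized cluster monomials
of $t'$ are admissible for $\langle\ ,\ \rangle_t$. Both $\rho$ and the norm are
independent of the seed. So Lemma~\ref{lem:unique}, applied in $t'$, shows that every
element admissible for $\langle\ ,\ \rangle_{t'}$ is admissible for
$\langle\ ,\ \rangle_t$. Hence the algebra of admissible elements is independent of the
seed, and contains all localized cluster monomials.

Admissibility of $x^\vee$ says that $\langle yx,z\rangle=\langle y,x^\vee z\rangle$. This
gives \eqref{eq:normal}, the symmetry of $T_x$, and $|yx|=|x^\vee y|$. Finally, apply the
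Cauchy--Schwarz inequality to $\langle T_xy,y\rangle$, and note that
$\langle T_xy,T_xy\rangle=\langle yx^2,yx^2\rangle$ by \eqref{eq:normal}.
\end{proof}

\section{Strongly real elements}\label{sec:real}

Throughout this section, $R=\can_g\in\cA_\K$ is strongly real, so $R^r=\can_{rg}$ for all
$r\ge0$. Put $T=T_R$, and define
\[
\ell(m)=\lambda(m,g),\qquad F_s=\{x\in\A_\K\mid \ell\le s\text{ on }\supp x\}\quad(s\in\Z).
\]
Note that $X^mX^g=v^{2\ell(m)}X^gX^m$.

\subsection{Supports and commutation relations}

\begin{Lem}\label{lem:onesided}
We have $\ell<0$ on $\supp R\setminus\{g\}$ and $\ell>0$ on $\supp R_-\setminus\{g\}$.
\end{Lem}

\begin{proof}
Write $R=\sum c_nX^{g+p^*n}$ and $R^r\bS=\sum\psi_n(r)X^{rg+p^*n}$. By
Proposition~\ref{prop:Psi}, $\psi_0(r)=1$ and $|\psi_n(r)|<1$ for $n\ne0$. From
$R^{r+1}\bS=R(R^r\bS)$ we get
\[
\psi_n(r+1)=\sum_{n'+n''=n}c_{n'}\psi_{n''}(r)\,
v^{\,r\ell(p^*n')-\ell(p^*n'')+\lambda(p^*n',p^*n'')}.
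\]
Suppose that some $n\ne0$ has $c_n\ne0$ and $\ell(p^*n)\ge0$. Choose a minimal such $n$.
The term with $n'=0$ has absolute value less than $1$. By minimality, the terms with
$0<n'<n$ tend to zero as $r\to\infty$. The term with $n'=n$ is $c_nv^{r\ell(p^*n)}$, which
has absolute value at least $1$ by \eqref{eq:bar}. For large $r$ this contradicts
$|\psi_n(r+1)|<1$.

The element $R_-=\bS^{-1}R\bS$ is also bar-invariant and pointed of degree $g$. The same
argument applies to $R^{r+1}\bS=(R^r\bS)R_-$, where the exponent of $v$ changes sign.
\end{proof}

In particular, $R^\vee=(R_-)^\dagger$ is $X^{-g}$ plus terms with $\ell<0$. Hence
\begin{equation}\label{eq:triangular}
(T-v^{2s})F_s\subset F_{s-1}.
\end{equation}

\begin{Lem}\label{lem:ore}
For each $x\in F_s$ there are $d\ge0$ and $y_i\in\A_\K$, $s-d\le i\le s$, such that
$xR^d=\sum y_i$ and $y_iR=v^{2i}Ry_i$.
\end{Lem}

\begin{proof}
Let $F^r=\{y\in\A_\K\mid\ell\ge r\text{ on }\supp y_-\}$. A $\prec$-maximal exponent of
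$y\ne0$ is also an exponent of $y_-=\bS^{-1}y\bS$. Hence $F_i\cap F^r=0$ for $i<r$.

The operators $D_i(y)=yR-v^{2i}Ry$ commute. By Lemma~\ref{lem:onesided}, we have
$D_iF_i\subset F_{i-1}$ and $D_iF^i\subset F^{i+1}$. Choose $d\ge0$ with $x\in F^{s-d}$.
Then
\[
D_{s-d}\cdots D_{s-1}D_s\,x\in F_{s-d-1}\cap F^{s+1}=0.
\]
By Lagrange interpolation, right multiplication by $R^d$ is a $\K$-linear combination of
the $d+1$ operators $\prod_{j\ne i}D_j$, where $s-d\le i,j\le s$. Applying this
combination to $x$ gives $xR^d=\sum y_i$ with $D_iy_i=0$.
\end{proof}

\subsection{An orthogonal decomposition}

\begin{Prop}\label{prop:spectral}
Let $\cH_s$ be the closure of $F_s$ in $\cH$. Then $T$ extends to an operator on $\cH_s$
with $|Tx|\le v^{2s}|x|$. There is an orthogonal decomposition
$\cH_s=\cH_{s-1}\oplus\cE_s$, where $T$ acts on $\cE_s$ as the scalar $v^{2s}$.
\end{Prop}

\begin{proof}
(i) We first show that, for $x\in F_s$ and $w\in\cA_\K$,
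\begin{equation}\label{eq:weak}
v^{-2sr}\langle T^rx,w\rangle\ \text{ is bounded as }r\to\infty.
\end{equation}
By Lemma~\ref{lem:ore}, $T^{r+d}x=\sum_{i\le s}v^{2ir}Z_ry_i$, where
$Z_r=(R^\vee)^{r+d}R^r\in\cA_\K$. The first equality in \eqref{eq:convex} gives
$|\rho(Z_r)|=|Z_r|=|R^{2r+d}|=1$. Since $Z_r$ and $w$ are admissible,
\[
\langle Z_ry_i,w\rangle=\langle y_i,w\rho(Z_r)\rangle=\langle y_i\rho(w),\rho(Z_r)\rangle.
\]
This is bounded by \eqref{eq:norm}, which proves \eqref{eq:weak}.

(ii) Let $0\ne x\in F_s\cap\cA_\K$. Taking $w=x$ in \eqref{eq:weak}, we see that
$v^{-sr}|xR^r|$ is bounded. By \eqref{eq:convex}, the ratios $|xR^{r+1}|/|xR^r|$ are
non-decreasing. So they are all at most $v^s$. In particular
$|Tx|=|xR^2|\le v^{2s}|x|$.

Let $\cH'_s$ be the closure of $F_s\cap\cA_\K$. Then $T$ extends to a symmetric operator
of norm at most $v^{2s}$ on $\cH'_s$, and these extensions are compatible as $s$ varies.
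By \eqref{eq:triangular}, $T-v^{2s}$ maps $\cH'_s$ into $\cH'_{s-1}$. On $\cH'_{s-1}$ it is
invertible, by a geometric series. Hence $\cH'_s=\cH'_{s-1}\oplus\cE_s$, where $\cE_s$ is
its kernel. The sum is orthogonal because $T$ is symmetric.

(iii) It remains to prove $F_s\subset\cH'_s$. Let $x\in F_s$ and $i>s$. For
$w\in F_i\cap\cA_\K$, write $w=w'+e$ with $w'\in\cH'_{i-1}$ and $e\in\cE_i$. Then
\[
\langle x,e\rangle=v^{-2ir}\big(\langle T^rx,w\rangle-\langle x,T^rw'\rangle\big).
\]
The right side tends to zero by (i) and (ii). Such vectors $e$ are dense in $\cE_i$, so
$x\perp\cE_i$.

Now take any $w\in\cA_\K$. Write $w=w'+e$ with $w'\in\cH'_s$ and
$e\in\bigoplus_{i>s}\cE_i$. Then $x-w'\perp e$, so $|x-w'|\le|x-w|$. Since $\cA_\K$ is
dense, $x\in\cH'_s$. The extended and the original operators agree on $x$, because
both images pair with each $w\in\cA_\K$ to give $\langle x,Tw\rangle$.
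\end{proof}

\subsection{Leading terms}

Choose a translation-invariant total order on $M$ refining $\prec$. Define a new total
order by comparing the values of $\ell$ first, and breaking ties with the chosen order.
The \emph{leading exponent} $\mu(x)$ of $x\ne0$ is its largest exponent for the new order,
and its \emph{leading coefficient} is $x_{\mu(x)}$. Leading exponents add under
multiplication. By Lemma~\ref{lem:onesided}, $\mu(R)=g$.

\begin{Prop}\label{prop:leading}
The elements of $\can$ have distinct leading exponents, and their leading coefficients
are $\pm1$. If $V\in\can$ and $s=\ell(\mu(V))$, then
$v^{-2s}\langle VR,VR\rangle\equiv1$.
\end{Prop}

\begin{proof}
Put $m=\mu(V)$. Then $V\in F_s$. Let $e$ be its component in $\cE_s$. If
$V'\in\can\cap F_s$ has component $e'$, then \eqref{eq:normal} and
Proposition~\ref{prop:spectral} give
\begin{equation}\label{eq:gram}
v^{-2sr}\langle VR^r,V'R^r\rangle=v^{-2sr}\langle T^rV,V'\rangle\equiv\langle e,e'\rangle
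\qquad\text{for all }r\ge1.
\end{equation}
Since $0\le\langle e,e\rangle\le\langle V,V\rangle\equiv1$, we have
$\langle e,e\rangle\equiv c$ for a rational number $c\in[0,1]$. So the vector
$\xi^{(r)}=v^{-sr}\Psi(VR^r)$ has norm at most $1$, and the squares of the constant terms
of its coefficients add up to $c$.

With $\psi_n(r)$ as in Lemma~\ref{lem:onesided}, the coefficient of $\chi_{m+rg}$ in
$\xi^{(r)}$ is
\[
\sum_{m'+p^*n=m}V_{m'}\,\psi_n(r)\,v^{\,r(\ell(m')-s)+\lambda(m',p^*n)}.
\]
Every exponent $m'\succ m$ of $V$ has $\ell(m')<s$, by the choice of $m$. So this
coefficient tends to $V_m$ as $r\to\infty$. By \eqref{eq:bar}, $V_m$ is a nonzero integer,
and $V_m^2\le c\le1$. Hence $V_m=\pm1$, $c=1$, and $\xi^{(r)}\equiv V_m\chi_{m+rg}$ for
large $r$. Taking $r=1$ and $V'=V$ in \eqref{eq:gram} proves the last assertion.

Since $c=1$, we have $\langle V-e,V-e\rangle\equiv0$, that is, $V\equiv e$. Suppose
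$V'\in\can$ also has leading exponent $m$. Then likewise $V'\equiv e'$, and the left side
of \eqref{eq:gram} is $\equiv\pm1$ for large $r$. Thus $\langle V,V'\rangle\equiv\pm1$,
which forces $V=V'$.
\end{proof}

To determine the signs, we use the theta functions $\vartheta_u$, $u\in M$, of the
classical upper cluster algebra $\cU$ over $\Q$, with frozen variables inverted. For an
injective-reachable seed of full rank, the following results are known.
\begin{enumerate}
\item[(T1)] The $\vartheta_u$ form a basis of $\cU$. Each is a Laurent polynomial with
non-negative coefficients, pointed of degree $u$; see \cite{GHKK} and
\cite[Appendix A]{Q19}.
\item[(T2)] Any family in $\cU$ which is pointed in every seed, has one element of each
degree, and obeys the mutation rule in (B1), is a basis of $\cU$
\cite[Theorem 4.3.1]{Q19}.
\item[(T3)] The Newton polytope of a finite sum $\sum c_u\vartheta_u$ contains that of
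each $\vartheta_u$ with $c_u\ne0$. This restates valuative independence
\cite[Theorems 1.1(1) and 1.4]{CMMM}.
\end{enumerate}

\begin{Lem}\label{lem:sign}
Every element of $\can$ has leading coefficient $1$.
\end{Lem}

\begin{proof}
Let $l_u$ be the specialization of $\can_u$ at $v=1$. By Proposition~\ref{prop:leading},
it has the same leading exponent and coefficient as $\can_u$. By (T1) and (T2), both
$\{l_u\}$ and $\{\vartheta_u\}$ are pointed bases of $\cU$. So $\vartheta_u$ occurs in
$l_u$ with coefficient $1$, and conversely. By (T3), $\mu(\vartheta_u)\le\mu(l_u)$.

On the other hand, the $\mu(l_{u'})$ are distinct. So $\mu(\vartheta_u)$ is the largest
$\mu(l_{u'})$ among the $l_{u'}$ occurring in $\vartheta_u$. It follows that
$\mu(\vartheta_u)=\mu(l_u)$, and that $\vartheta_u$ and $l_u$ have the same leading
coefficient. It is positive by (T1).
\end{proof}

Proposition~\ref{prop:leading} and Lemma~\ref{lem:sign} imply, for $0\ne x\in\A_\K$:
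\begin{equation}\label{eq:read}
\text{some $L\in\can$ has $\mu(L)=\mu(x)$, and its coefficient in $x$ is $x_{\mu(x)}$.}
\end{equation}

\begin{Prop}\label{prop:top}
Let $V\in\can$ and $s=\max_{m\in\supp V}\lambda(m,g)$. Then there is $L\in\can$ such that
\[
VR\in v^sL+\sum_{L'\in\can\setminus\{L\}}v^{s-1}\Z[v^{-1}]\,L'.
\]
\end{Prop}

\begin{proof}
The leading term of $VR$ is $X^{\mu(V)}X^g=v^sX^{\mu(V)+g}$. By \eqref{eq:read}, some
$L\in\can$ occurs in $VR$ with coefficient exactly $v^s$. By
Proposition~\ref{prop:leading} and \eqref{eq:squares}, all other coefficients of
$v^{-s}VR$ have absolute value less than $1$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Leclerc's property for common triangular bases}

\begin{Thm}\label{thm:main}
Let $R\in\can\cap\Q(v)\cA_q$. The following conditions are equivalent.
\begin{enumerate}
\item $R$ has Leclerc's property.
\item $R^n\in\can$ for all $n\ge1$.
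\item $R^n\in\can$ for infinitely many $n$.
\end{enumerate}
Assume that they hold. Choose any seed, and let $g$ and $\eta$ be the degree and the
codegree of $R$. For $V\in\can$, the highest and lowest exponents of $v$ in the expansion
of $RV$ on $\can$ are
\begin{equation}\label{eq:sh}
s=\max_{m\in\supp V}\lambda(\eta,m),\qquad h=\min_{m\in\supp V}\lambda(g,m).
\end{equation}
\end{Thm}

\begin{proof}
$(2)\Rightarrow(1)$. Define $s$ and $h$ by \eqref{eq:sh}. Apply the bar involution to
Proposition~\ref{prop:top}. We find that some $H\in\can$ occurs in $RV$ with coefficient
$v^h$, and all other coefficients lie in $v^{h+1}\Z[v]$.

By (B3), Proposition~\ref{prop:top} also applies to $\iota(RV)=\iota(V)\iota(R)$ in
$t^{\mathrm{op}}$. There the form is $-\lambda$, and $\iota R$ has degree $\eta$. So some
$S\in\can$ occurs in $RV$ with coefficient $v^s$, and all other coefficients lie in
$v^{s-1}\Z[v^{-1}]$.

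If $S=H$, then $s=h$ and all other coefficients vanish. If $S\ne H$, then $h<s$ and
\eqref{eq:property} holds.

$(1)\Rightarrow(2)$. Assume $R^n\in\can$. The coefficients of $R^{n+1}$ on $\can$ are
bar-invariant, so they cannot include two different powers $v^s$ and $v^h$. Hence
$R^{n+1}\in v^\Z\can$, and bar-invariance gives $R^{n+1}\in\can$.

$(3)\Rightarrow(2)$. Put $a_r=\langle R^r,R^r\rangle$. Given $r$, choose $n>r$ with
$R^n\in\can$. By \eqref{eq:convex}, the positive sequence $(a_r)$ is log-convex, so
$a_r^n\le a_0^{n-r}a_n^r\equiv1$. Thus $|R^r|\le1$. By \eqref{eq:bar} and
\eqref{eq:squares}, the coefficients of $R^r$ on $\can$ are integers whose squares add up
to at most $1$. The coefficient of $\can_{rg}$ is $1$, so $R^r=\can_{rg}$.

The implication $(2)\Rightarrow(3)$ is trivial.
\end{proof}

\subsection{Leclerc's property for dual canonical bases}

We pass from $\mathrm U_q^-(\mathfrak g)$ to cluster algebras through quotients, rather
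than subalgebras. For a Weyl group element $w$, let $\dCan_w\subset\dCan$ be the subset
indexed by the Demazure crystal $B_w(\infty)$. We use the following results.
\begin{enumerate}
\item[(D1)] Each finite subset of $\dCan$ lies in some $\dCan_w$. The span of
$\dCan\setminus\dCan_w$ is a two-sided ideal; see \cite{Kas} and \cite[Section 3]{KO}.
\item[(D2)] The quotient by this ideal embeds in its localization, the quantum unipotent
cell $\A_q[N_-^w]$. The image of $\dCan_w$ is part of the dual canonical basis of
$\A_q[N_-^w]$. As a based algebra, $\A_q[N_-^w]$ is the localized quantum unipotent
subgroup \cite[Section 4, Theorem 4.13]{KO}.
\item[(D3)] Over $\Q(q^{1/2})$, the algebra $\A_q[N_-^w]$ is the quantum cluster algebra
of an injective-reachable seed. Its dual canonical basis becomes the common triangular
basis after rescaling by powers of $q^{1/2}$ that depend only on the weight; see
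\cite{GY} and \cite[Theorem 9.5.1]{QDCB}.
\end{enumerate}

\begin{Thm}\label{thm:dcb}
Let $\mathfrak g$ be a symmetrizable Kac--Moody algebra and $b_1\in\dCan$. The following
conditions are equivalent.
\begin{enumerate}
\item For each $b_2\in\dCan$, either $b_1b_2\in q^\Z\dCan$ or \eqref{eq:leclerc} holds.
\item $b_1^n\in q^\Z\dCan$ for all $n\ge1$.
\end{enumerate}
\end{Thm}

\begin{proof}
Given $b_2$, choose $w$ such that $\dCan_w$ contains $b_1$, $b_2$ and all basis elements
occurring in $b_1b_2$. Let $R,V\in\can$ be the rescaled images of $b_1,b_2$. All terms of
$b_1b_2$ have the same weight. So the expansions of $b_1b_2$ and $RV$ agree up to one
overall power of $q^{1/2}$.

Assume (2). The image of $b_1^n$ is nonzero, because $\cA_q$ is a domain. So
$R^n\in v^\Z\can$, and $R^n\in\can$ by bar-invariance. Theorem~\ref{thm:main} now applies
to $RV$. Since the structure constants of $\dCan$ lie in $\Z[q^{\pm1}]$, we obtain (1).

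Assume (1), and suppose that $b_1^n\in q^\Z b_2$ with $b_2\in\dCan$. Then $V=R^n$, so $RV$
is bar-invariant. This excludes \eqref{eq:leclerc}, and hence $b_1^{n+1}\in q^\Z\dCan$.
\end{proof}

\subsection{Real elements for dense fans}

We say that the $g$-vector fan is \emph{dense} if the rays through the degrees of
localized cluster monomials are dense in $M\otimes\R$.

\begin{Thm}\label{thm:dense}
Assume that the $g$-vector fan is dense. If $R\in\can\cap\Q(v)\cA_q$ and $R^2\in\can$,
then $R$ is a localized cluster monomial. In particular, $R$ has Leclerc's property.
\end{Thm}

\begin{proof}
Let $R=\can_g$.

(i) The element $R^\vee\in\cA_\K$ has bar-invariant Laurent coefficients in $\kk$. By
pointedness, the same is true of its coefficients on $\can$. By \eqref{eq:normal},
$\langle R^\vee,R^\vee\rangle=\langle R,R\rangle\equiv1$, so $R^\vee\in\pm\can$. Also
$\langle R^\vee R,1\rangle=\langle R,R\rangle\equiv1$ and
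$\langle R^\vee R,R^\vee R\rangle=\langle R^2,R^2\rangle\equiv1$. Therefore
\begin{equation}\label{eq:unit}
R^\vee R\equiv1.
\end{equation}

(ii) We claim that $\lambda(\cdot,g)$ has maximum $0$ on both $\supp R$ and
$\supp R^\vee$. Define $\dd(u,u')\in\Z$ by $|\can_u\can_{u'}|=v^{\dd(u,u')}$, and write
$\eta(u)=\codeg\can_u$. Let $C=\can_c$ be a localized cluster monomial. Say that it has
exponent $a$ in a seed $t'$ with form $\lambda'$. Formula \eqref{eq:sh} for $C$, in the
seed $t'$, gives
\begin{equation}\label{eq:inseed}
\dd(c,u)=\lambda'(a,\deg^{t'}\can_u),\qquad \dd(u,c)=\lambda'(\codeg^{t'}\can_u,a).
\end{equation}
By (B4), both extend to continuous, positively homogeneous functions of $u$. When
$\can_u$ is a localized cluster monomial, formula \eqref{eq:sh} for $\can_u$, in the seed
$t$, gives
\[
\dd(c,u)=\max_{m\in\supp C}\lambda(m,u),\qquad
\dd(u,c)=\max_{m\in\supp C}\lambda(\eta(u),m).
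\]
By density these identities hold for all $u\in M\otimes\R$.

Fix a Euclidean norm $\|\cdot\|$. The exponents of $C$ lie between $\eta(c)$ and $c$, so
they have size $O(\|c\|)$. Thus $\dd(c,\cdot)$ and $\dd(\cdot,c)$ have Lipschitz constants
$O(\|c\|)$, uniformly in $C$. They vanish on the ray through $c$, because $C^2\in\can$.
Choose such degrees $c_i$ and real numbers $r_i>0$ with $c_i/r_i\to g$. It follows that
$\dd(g,c_i)/r_i\to0$ and $\dd(c_i,g)/r_i\to0$.

On the other hand, $|CR|=|R^\vee C|$. So Proposition~\ref{prop:top} for $C$ gives
\begin{equation}\label{eq:support}
\dd(g,c)=\max_{m\in\supp R}\lambda(m,c),\qquad
\dd(c,g)=\max_{m\in\supp R^\vee}\lambda(m,c).
\end{equation}
Passing to the limit proves the claim.

(iii) Take a small $\varepsilon>0$. On each of the two supports, the maximizers of
$\lambda(\cdot,g+\varepsilon\delta)$ satisfy $\lambda(\cdot,g)=0$. The exponents of
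$R^\vee=(R_-)^\dagger$ have the form $-g-p^*n$ with $n\ge0$. So by \eqref{eq:compatible},
the only maximizer on $\supp R^\vee$ is $-g$, whose coefficient is $1$.

By density, we can choose $C$ so that all unfrozen entries of $a$ are positive, and so
that the maximizers of $\lambda(\cdot,c)$ on both supports are among those of
$\lambda(\cdot,g+\varepsilon\delta)$. Use the leading exponents attached to the strongly
real element $C$. Then $\mu(R^\vee)=-g$ and $\lambda(\mu(R),g)=0$. By
Lemma~\ref{lem:sign}, the leading term of $R^\vee R$ is $X^{\mu(R)-g}$, with coefficient
$1$. By \eqref{eq:read}, a basis element with leading exponent $\mu(R)-g$ occurs in
$R^\vee R$ with coefficient $1$. By \eqref{eq:unit}, this element is $1$. Hence
$\mu(R)=g$.

Now \eqref{eq:support} gives $\dd(g,c)+\dd(c,g)=0$. Write
$\codeg^{t'}R=\deg^{t'}R+p^*n$ in the seed $t'$. Then \eqref{eq:inseed} gives $(a|n)=0$,
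so $n=0$. Thus $R$ is a Laurent monomial in $t'$. Its unfrozen exponents are non-negative,
because $R$ is a Laurent polynomial in each adjacent seed.
\end{proof}

\begin{Rem}
The fan is dense for marked surfaces and weighted orbifolds, other than closed ones with
exactly one puncture \cite{PY,Yur}. It is also dense for affine quivers and for the
elliptic quivers $E_6^{(1,1)}$, $E_7^{(1,1)}$, $E_8^{(1,1)}$ \cite{PY}. Whenever the fan is
dense and $\can\subset\Q(v)\cA_q$, Theorem~\ref{thm:dense} proves
\cite[Conjectures 5.3 and 5.8]{Q}. For surfaces, compare the explicit description of
$\can$ by Qin and Shen \cite{QS}.
\end{Rem}

\begin{Rem}[what remains open]
By Theorem~\ref{thm:dcb}, a counterexample to Conjecture~\ref{conj:leclerc} is the same
thing as an element $b\in\dCan$ with $b^2\in q^\Z\dCan$ and $b^n\notin q^\Z\dCan$ for some
$n$. By \cite{KKKO} there is none in symmetric type. We have not excluded such elements in
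general, because \eqref{eq:convex} bounds low powers by high powers, and not conversely.
We have also not treated basis elements $R$ outside $\Q(v)\cA_q$, for which
Proposition~\ref{prop:adjoint} is not available.
\end{Rem}

\begin{thebibliography}{99}
\footnotesize

\bibitem{BZ}
Berenstein A., Zelevinsky A., Quantum cluster algebras,
\textit{Adv. Math.} \textbf{195} (2005), 405--455.

\bibitem{Cao}
Cao P., $F$-invariant in cluster algebras, arXiv:2306.11438.

\bibitem{CMMM}
Cheung M.-W., Magee T., Mandel T., Muller G., Valuative independence and cluster theta
reciprocity, arXiv:2505.09585.

\bibitem{CGS}
C\'ordova C., Gaiotto D., Shao S.-H., Infrared computations of defect Schur indices,
arXiv:1606.08429.

\bibitem{FL}
Fei J., Liu T., Common crystal lattices and upper global bases for quantum cluster
algebras, arXiv:2611.38705.

\bibitem{GT}
Gaiotto D., Teschner J., Schur quantization and complex Chern--Simons theory,
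arXiv:2406.09171.

\bibitem{GY}
Goodearl K., Yakimov M., Integral quantum cluster structures, arXiv:2003.04434.

\bibitem{GHKK}
Gross M., Hacking P., Keel S., Kontsevich M., Canonical bases for cluster algebras,
\textit{J. Amer. Math. Soc.} \textbf{31} (2018), 497--608.

\bibitem{KKKO}
Kang S.-J., Kashiwara M., Kim M., Oh S.-J., Monoidal categorification of cluster
algebras, \textit{J. Amer. Math. Soc.} \textbf{31} (2018), 349--426.

\bibitem{Kas}
Kashiwara M., The crystal base and Littelmann's refined Demazure character formula,
\textit{Duke Math. J.} \textbf{71} (1993), 839--858.

\bibitem{KKOP1}
Kashiwara M., Kim M., Oh S.-J., Park E., Localizations for quiver Hecke algebras,
arXiv:1901.09319.

\bibitem{KKOP2}
Kashiwara M., Kim M., Oh S.-J., Park E., Global bases for bosonic extensions of quantum
unipotent coordinate rings, arXiv:2406.13160.

\bibitem{KO}
Kimura Y., Oya H., Twist automorphisms on quantum unipotent cells and dual canonical
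bases, arXiv:1701.02268.

\bibitem{Lec}
Leclerc B., Imaginary vectors in the dual canonical basis of $U_q(\mathfrak n)$,
\textit{Transform. Groups} \textbf{8} (2003), 95--104.

\bibitem{PY}
Plamondon P.-G., Yurikusa T., Tame algebras have dense $g$-vector fans (with an appendix
by B.~Keller), arXiv:2007.04215.

\bibitem{Q17}
Qin F., Triangular bases in quantum cluster algebras and monoidal categorification
conjectures, \textit{Duke Math. J.} \textbf{166} (2017), 2337--2442.

\bibitem{Q19}
Qin F., Bases for upper cluster algebras and tropical points, arXiv:1902.09507.

\bibitem{QDCB}
Qin F., Dual canonical bases and quantum cluster algebras, arXiv:2003.13674.

\bibitem{Q}
Qin F., An analog of Leclerc's conjecture for bases of quantum cluster algebras,
\textit{SIGMA} \textbf{16} (2020), 122, arXiv:2004.12466.

\bibitem{QS}
Qin F., Shen C., Band bases as common triangular bases in cluster algebras from surfaces,
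arXiv:2606.02164.

\bibitem{Sak}
Sakamoto H., Monoidal analog of cluster-tilting theory and monoidal reachability of
acyclic cluster algebras, arXiv:2611.34918.

\bibitem{Yur}
Yurikusa T., Denseness of $g$-vector cones from weighted orbifolds, preprint, 2023.

\end{thebibliography}
\end{document}
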